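\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\textbf{The Wasserstein rate of an arbitrary random walk\\ on a compact Lie group}}

\vspace{5mm}

{\footnotesize \textbf{Keywords:} Wasserstein metric, empirical measure, optimal matching, heat kernel, Diophantine approximation}

{\footnotesize \textbf{Mathematics Subject Classification (2020):} 60G50, 60B15, 49Q22, 11K38}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the mean square Wasserstein distance between the Haar measure and the empirical measure of an arbitrary random walk on a compact connected Lie group, up to constants that depend only on the dimension. No spectral gap, symmetry or Diophantine condition is assumed. The same formula governs all Wasserstein metrics of finite order, and an asymptotic version extends the theorem of Ambrosio, Stra and Trevisan to random walks. As an application, we find the phase diagram of lattice random walks with badly approximable generators on tori of every dimension, with exact constants in the planar critical cases of finite variance.
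\end{abstract}

\section{Introduction}

How fast does the trajectory of a random walk on a compact group become equidistributed? On the circle the answer depends on the arithmetic of the steps. Berkes and Borda \cite{BB} and Wu and Zhu \cite{WZ} found a phase transition, and Borda \cite{B2} showed that at the critical point the quadratic Wasserstein metric detects units and zeta values of real quadratic fields. This analysis rests on an identity for the transport cost that has no analogue in dimension $d\ge2$, where sharp rates have been known only for special classes of walks. In this paper we find the rate for every walk in every dimension.

Let $G$ be a compact connected Lie group of dimension $d\ge1$, with a bi-invariant Riemannian metric, identity $e$ and Haar probability measure $\lambda$. Let $X_1,X_2,\ldots$ be i.i.d.\ elements of $G$ with an arbitrary distribution $\nu$. Put $S_0=e$, $S_n=X_1\cdots X_n$ and $\mu_N=N^{-1}\sum_{n=1}^N\delta_{S_n}$. With $h_t(x,y)$ the heat kernel with respect to $\lambda$, define $v_N(t),R_N>0$ by
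\begin{equation}\label{Rdef}
v_N(t)^2=\frac1{N^2}\sum_{i,j=1}^N\E\,h_{2t}(e,S_{|i-j|})-1,\qquad R_N^2=2\int_0^\infty\min\{1,v_N(t)^2\}\dd t .
\end{equation}
Thus $R_N$ involves only the smoothed return probabilities of the walk.

\begin{thm}\label{main} For every $\nu$ and every $N\ge1$,
\[ \E\,W_2^2(\mu_N,\lambda)\asymp R_N^2 \]
with implied constants depending only on $d$.
\end{thm}

The upper bound is the smoothing inequality of \cite{B1}. The new statement is that this inequality is sharp for every random walk at every time.

The next result says that the order of the metric does not affect the rate. Let $R_N^*=\max_{n\le N}(n/N)R_n$.

\begin{thm}\label{allp} For every $\nu$, every $N\ge1$ and every $1\le p<\infty$,
\[ \max_{n\le N}\,n\,\E\,W_1(\mu_n,\lambda)\asymp\Big(\E\max_{n\le N}\,n^pW_p^p(\mu_n,\lambda)\Big)^{1/p}\asymp NR_N^*, \]
and $\E\,W_1(\mu_N,\lambda)\gg R_N^3/(R_N^*)^2$. The implied constants depend only on $d$ and $p$.
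\end{thm}

In particular, $\E\,W_p(\mu_N,\lambda)\asymp R_N$ for all finite $p$ whenever $R_N^*\ll R_N$. We verify this in Section \ref{sectorsection} for all symmetric walks. We also show there that the rate of a symmetric, finitely supported walk depends only on the subgroup that it generates.

The maxima cannot be dropped in general. On the circle take $\nu=(1-N^{-2})\delta_{1/N}+N^{-2}\lambda$. Then $W_p(\mu_N,\lambda)\le1/N$ unless a uniform step occurs, while a single uniform step in the time range $[N/4,3N/4]$ gives $|\hat\mu_N(1)|\gg1$ with probability at least $1/2$. Hence $\E\,W_p^p(\mu_N,\lambda)\asymp1/N$ for all $p$.

Often $R_N$ gives the exact constant as well.

\begin{thm}\label{sharp} For every $\nu$, every $N\ge1$ and every $t>0$,
\[ \Big|\big(\E\,W_2^2(\mu_N,\lambda)\big)^{1/2}-R_N\Big|\ll\sqrt t+R_N^*\sqrt{v_N(t)} \]
with an implied constant depending only on $d$.
\end{thm}

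We apply these results to the higher-dimensional versions of the walks in \cite{B2,WZ}. Let $G=\T^d=\mathbb R^d/\Z^d$ and $X_n=A\xi_n \bmod \Z^d$, where $A$ is a real $d\times r$ matrix and the $\xi_n$ are i.i.d.\ in $\Z^r$. Let $\|x\|$ be the distance from $x\in\mathbb R^r$ to $\Z^r$. The matrix $A$ is badly approximable if $\|A^{T}m\|\gg|m|^{-d/r}$ for all nonzero $m\in\Z^d$. We assume that $\varphi(x)=\E\,e^{2\pi i\langle x,\xi_1\rangle}$ satisfies
\begin{equation}\label{beta}
\re(1-\varphi(x))\asymp|1-\varphi(x)|\asymp\|x\|^\beta,\qquad x\in\mathbb R^r,
\end{equation}
with some $0<\beta\le2$. This holds with $\beta=2$ if $\xi_1$ has mean zero and finite second moment, and its support generates $\Z^r$.

\begin{thm}\label{lattice} Let $A$ be badly approximable, assume \eqref{beta}, and put $D=d\max\{1,\beta/r\}$.
\begin{enumerate}
\item[(i)] For every $1\le p<\infty$ and $N\ge2$, the order of magnitude of $(\E\,W_p(\mu_N,\lambda))^2$ is
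\[ \begin{array}{c|ccc}
 & D<2 & D=2 & D>2\\ \hline
\beta\ne r & 1/N & (\log N)/N & N^{-2/D}\\
\beta=r & 1/N & (\log N)^2/N & ((\log N)/N)^{2/D}
\end{array} \]
with implied constants depending only on $A$, $p$ and the distribution of $\xi_1$.
\item[(ii)] Let $d=2$ and $r\ge2$. Assume that $\xi_1$ has mean zero and finite covariance matrix $\Sigma$, and that its support generates $\Z^r$. Then
\[ \E\,W_2^2(\mu_N,\lambda)\sim\begin{cases}\dfrac{1}{8\pi^2\sqrt{\det\Sigma}}\cdot\dfrac{(\log N)^2}{N}&\text{if }r=2,\\[3mm] \dfrac{2\gamma-1}{4\pi}\cdot\dfrac{\log N}{N}&\text{if }r\ge3,\end{cases} \]
where $\gamma=1+\sum_{n\ge1}\Pr(\xi_1+\cdots+\xi_n=0)$.
\end{enumerate}
\end{thm}

The walks of \cite{B2} are the case $d=r=1$, $\beta=2$. In contrast to that case, the constants in (ii) do not depend on $A$. For example, multiply the simple random walk on $\Z[i]$ by a number $\alpha$ of degree $2$ over $\mathbb Q(i)$, and reduce modulo $\Z[i]$. The corresponding matrix is badly approximable by Liouville's argument. Hence $\E\,W_2^2(\mu_N,\lambda)\sim(\log N)^2/(4\pi^2N)$, whatever the quartic field $\mathbb Q(i,\alpha)$ may be.

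Section \ref{contextsection} reviews earlier work and the analytic tools. Theorems \ref{main}--\ref{sharp} are proved in Section \ref{generalsection}. The main new ingredients are Lemmas \ref{truncation} and \ref{khinchin}, which show that the second moment of the smoothed local time controls its truncated moments and its higher moments, uniformly in $\nu$. Section \ref{sectorsection} treats symmetric and sectorial walks, and Section \ref{torussection} treats the torus.

\section{Context}\label{contextsection}

\subsection{Notation}

Let $\rho$ be the geodesic distance, $B(x,s)$ the closed ball of radius $s$, and $V(s)=\lambda(B(e,s))$. The Wasserstein distance $W_p(\mu,\mu')$ is the infimum of $(\int\rho^p\dd\pi)^{1/p}$ over all couplings $\pi$ of $\mu$ and $\mu'$. We write $\|\cdot\|_p$ for the norm of $L^p(G,\lambda)$ and $\Omega$ for the probability space. The symbols $\ll$, $\asymp$ and $\sim$ have their usual meanings. In Sections \ref{toolssection} and \ref{generalsection}, implied constants depend only on $d$, and on $p$ where it occurs.

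Let $P_t=e^{t\Delta}$ be the heat semigroup. Its kernel satisfies $h_t(zx,zy)=h_t(xz,yz)=h_t(x,y)$. We identify absolutely continuous measures with their densities, and put
\[ f_{n,t}=P_t\mu_n=\frac1n\sum_{j=1}^nh_t(\cdot,S_j),\qquad\text{so that}\qquad v_n(t)^2=\E\|f_{n,t}-1\|_2^2 . \]
By the eigenfunction expansion and the bound $v_N(t)^2\ge h_{2t}(e,e)/N-1$, the function $v_N$ decreases continuously and strictly from $\infty$ to $0$. Define $\tau_N$ by $v_N(\tau_N)=1$. Then
\begin{equation}\label{Rtau}
R_N^2=2\tau_N+2\int_{\tau_N}^\infty v_N(s)^2\dd s=2\min_{t>0}\Big(t+\int_t^\infty v_N(s)^2\dd s\Big).
\end{equation}

\subsection{Empirical measures and random walks}

The case $\nu=\lambda$ is the optimal matching problem for i.i.d.\ points. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} found the planar rate $\sqrt{(\log N)/N}$. Ambrosio, Stra and Trevisan \cite{AST} proved that $\E\,W_2^2(\mu_N,\lambda)\sim(\log N)/(4\pi N)$ on $\T^2$ by heat smoothing and linearization, and we use their method throughout. It has also given sharp rates for diffusions and subordinated diffusions \cite{WAZ,WWZ,SW} and for fractional Brownian motion \cite{HMT}, as well as bounds for more general Markov processes under quantitative ergodicity assumptions \cite{WA}.

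For random walks on $G$, Borda \cite{B1} proved that a spectral gap implies the i.i.d.\ upper bound in $W_2$. On semisimple groups he obtained the same bound up to a logarithmic factor for every walk that converges to $\lambda$ in distribution. Finitely supported walks on a torus never have a spectral gap. Among them, badly approximable Kronecker sequences were treated in \cite{BS,BG}.

On the circle, Wu and Zhu \cite{WZ} found the phase transition for lattice walks. At the critical point their general bounds are
\[ N^{-1/2}\ll\E\,W_p(\mu_N,\lambda)\ll N^{-1/2}(\log N)^{\max\{1/2,1-1/p\}}. \]
Their estimates for $p>2$, like the smoothing inequalities on the torus in \cite{BC}, pass through the Hausdorff--Young inequality. Theorem \ref{allp} avoids the resulting loss, and shows in particular that the exponent $1/2$ suffices here for all finite $p$.

We do not treat $p=\infty$, where additional logarithmic factors appear already for i.i.d.\ points in dimension $d\ge2$.

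\subsection{Heat flow and optimal transport}\label{toolssection}

A bi-invariant metric has nonnegative Ricci curvature, so the following results apply.

\begin{enumerate}
\item[(F1)] We have $V(2s)\le2^dV(s)$, and by Li and Yau \cite{LY},
\[ V(\sqrt t)^{-1}e^{-\rho(x,y)^2/(3t)}\ll h_t(x,y)\ll V(\sqrt t)^{-1}e^{-\rho(x,y)^2/(5t)},\qquad t>0. \]
Summing over annuli gives $\int e^{-\rho(x,y)^2/(10t)}\dd\lambda(y)\ll V(\sqrt t)$. Hence $W_p(\mu,P_t\mu)\ll\sqrt t$ for every probability measure $\mu$.

\item[(F2)] The entropy $\mathrm{Ent}(f)=\int f\log f\dd\lambda$ is nonincreasing along the heat flow. The evolution variational inequality \cite{DS} with comparison measure $\lambda$ reads $\frac{\mathrm d^+}{\mathrm dt}W_2^2(P_t\mu,\lambda)\le-2\,\mathrm{Ent}(P_t\mu)$. Hence $W_2^2(\mu,\lambda)\ge2\int_0^\infty\mathrm{Ent}(P_t\mu)\dd t$.

\item[(F3)] The operator $P_t$ does not increase Lipschitz constants, and $\|\nabla P_tg\|_\infty\le(2t)^{-1/2}\|g\|_\infty$ \cite[Section 4.7]{BGL}. By Kantorovich duality, $W_1(P_t\mu,\lambda)\le W_1(\mu,\lambda)$ and $\|P_t\mu-1\|_1\le(2t)^{-1/2}W_1(\mu,\lambda)$.

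\item[(F4)] For a smooth probability density $f$ there is a random constant-speed geodesic $(\omega_\theta)_{0\le\theta\le1}$ with $\E|\dot\omega|^2=W_2^2(f,\lambda)$, such that $\omega_\theta$ has a density $g_\theta$, where $g_0=1$, $g_1=f$ and $\theta\mapsto\|g_\theta\|_2^2$ is convex \cite{CMS}.

\item[(F5)] For $1<q\le2$ we have $\|(\int_0^\infty|\nabla P_sg|^2\dd s)^{1/2}\|_q\le C_q\|g\|_q$ \cite[Chapter II]{ST}. In this range the proof uses only the chain rule and the maximal theorem for symmetric Markov semigroups, so $C_q$ depends only on $q$.

\item[(F6)] If $u$ is smooth and $\mathcal M$ is the Hardy--Littlewood maximal function of $|\nabla u|$, then $\|\mathcal M\|_4\ll\|\nabla u\|_4$ and $|u(x)-u(y)|\ll\rho(x,y)(\mathcal M(x)+\mathcal M(y))$. This follows from volume doubling and Buser's Poincar\'e inequality; see \cite{BU} and \cite[Theorem 3.2]{HK}.
\end{enumerate}

In the next lemma, \eqref{Wp} is due to Peyre \cite{PE} for $p=2$ and to Ledoux \cite{LE} in general. The Lipschitz truncation in \eqref{W1} follows \cite{AST,BL,HMT}, and \eqref{W2} is a version of the linearization in \cite{AST}.

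\begin{lem}\label{analytic} Let $f$ be a smooth positive probability density, and let $-\Delta u=f-1$. Then $\|\nabla u\|_2^2=2\int_0^\infty\|P_sf-1\|_2^2\dd s$. For $2\le p<\infty$ and $K>0$,
\begin{align}
W_p(f,\lambda)&\le p\|\nabla u\|_p,\label{Wp}\\
\|\nabla u\|_p&\ll\Big\|\Big(\int_0^\infty(P_sf-1)^2\dd s\Big)^{1/2}\Big\|_p,\label{LP}\\
\|\nabla u\|_2^2&\ll KW_1(f,\lambda)+K^{-2}\|\nabla u\|_4^4,\label{W1}\\
\big|W_2(f,\lambda)-\|\nabla u\|_2\big|&\le2\|\nabla u\|_4\|f-1\|_2^{1/2}.\label{W2}
\end{align}
\end{lem}

\begin{proof} We may take $u=2\int_0^\infty P_{2s}(f-1)\dd s$, which gives the identity. A left-invariant unit vector field $\partial$ is skew-adjoint and commutes with $P_s$. Thus for smooth $g$,
\[ \langle\partial u,g\rangle=-2\int_0^\infty\langle P_sf-1,\partial P_sg\rangle\dd s. \]
The Cauchy--Schwarz and H\"older inequalities, (F5) and duality give \eqref{LP}.

The densities $f_\theta=1+\theta(f-1)\ge1-\theta$ solve the continuity equation with velocity $\nabla u/f_\theta$. Therefore
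\[ W_p(f,\lambda)\le\int_0^1\Big(\int|\nabla u|^pf_\theta^{1-p}\dd\lambda\Big)^{1/p}\dd\theta, \]
which gives \eqref{Wp}. Put $a=\|\nabla u\|_2$ and $b=\|\nabla u\|_4\|f-1\|_2^{1/2}$. Since $1/f_\theta\le1+|f-1|/(1-\theta)$, the same bound gives $W_2(f,\lambda)\le a+2b$. Conversely, (F4) implies $\|g_\theta-1\|_2\le\|f-1\|_2$, and so
\[ a^2=\E(u(\omega_1)-u(\omega_0))\le W_2(f,\lambda)\Big(\int_0^1\!\!\int|\nabla u|^2g_\theta\dd\lambda\dd\theta\Big)^{1/2}\le W_2(f,\lambda)(a+b). \]
Hence $W_2(f,\lambda)\ge a-b$, proving \eqref{W2}.

By (F6), the restriction of $u$ to $\{\mathcal M\le K\}$ extends to an $O(K)$-Lipschitz function $w$ on $G$. We have $\nabla w=\nabla u$ a.e.\ on this set, and $|\nabla u|\le\mathcal M$ everywhere. Consequently
\[ a^2=\int w(f-1)\dd\lambda+\int_{\mathcal M>K}\langle\nabla u-\nabla w,\nabla u\rangle\dd\lambda\ll KW_1(f,\lambda)+\int_{\mathcal M>K}\mathcal M^2\dd\lambda, \]
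and \eqref{W1} follows.
\end{proof}

\section{Arbitrary random walks}\label{generalsection}

We repeatedly use the following form of the Markov property. Given the past up to a bounded stopping time $T$, the sequence $(h_t(x,S_{T+j}))_{j\ge0}$ is distributed as $(h_t(x',S_j))_{j\ge0}$ with the fixed point $x'=S_T^{-1}x$.

\subsection{Local time estimates}

The first lemma bounds the smoothed Green function at the worst point by an averaged quantity. Let
\[ \Gamma_n(t)=\sup_{x\in G}\sum_{j=0}^n\E\,h_t(x,S_j). \]
By the semigroup property, $\Gamma_n$ is nonincreasing in $t$.

\begin{lem}\label{green} For all $n\ge1$, $t>0$ and $x\in G$,
\[ \Gamma_n(t)\ll n(1+v_n(t)^2)\qquad\text{and}\qquad\E\Big(\sum_{j=0}^nh_t(x,S_j)\Big)^2\le2\Gamma_n(t)^2. \]
\end{lem}

\begin{proof} Let $b=\sum_{0\le k\le n/2}\Pr(\rho(e,S_k)\le2\sqrt t)$. Each $k$ in this range equals $i-j$ for at least $n/2$ pairs $1\le i,j\le n$. By \eqref{Rdef} and (F1),
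\[ n^2(1+v_n(t)^2)\gg nb/V(\sqrt t). \]
Split $\{0,\ldots,n\}$ into two intervals with at most $\lfloor n/2\rfloor+1$ elements each. Stopping at the first visit to $B(y,\sqrt t)$ in each interval shows that
\[ \sum_{j=0}^n\Pr(S_j\in B(y,\sqrt t))\le2b\ll n(1+v_n(t)^2)V(\sqrt t),\qquad y\in G. \]
If $\rho(y,z)\le\sqrt t$, then $\rho(x,y)^2\le2\rho(x,z)^2+2t$. Hence (F1) gives
\[ h_t(x,z)\ll V(\sqrt t)^{-2}\int e^{-\rho(x,y)^2/(10t)}\mathbf 1_{B(y,\sqrt t)}(z)\dd\lambda(y). \]
Setting $z=S_j$, taking expectations and summing proves the first claim.

The second claim is Kac's moment bound. The square is at most $2\sum_{i\le j}h_t(x,S_i)h_t(x,S_j)$, and we apply the Markov property at time $i$.
\end{proof}

It follows that rare large values cannot account for the variance of the smoothed empirical measure.

\begin{lem}\label{truncation} If $t\ge\tau_N$, then $v_N(t)^2\ll\E\int\min\{1,(f_{N,t}-1)^2\}\dd\lambda$.
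\end{lem}

\begin{proof} Fix $x$ and put $Y=f_{N,t}(x)$. Let $T$ be the first $n$ with $\sum_{j=1}^nh_t(x,S_j)>2N$. The terms are positive, so $\{T\le N\}=\{Y>2\}$. On this event
\[ Y\le2+\frac1N\sum_{j=0}^Nh_t(x,S_{T+j}). \]
Since $v_N(t)\le1$, Lemma \ref{green} and the Markov property give $\E(Y^2\mathbf 1_{\{Y>2\}})\ll\Pr(Y>2)$. On the complementary event $(Y-1)^2\le1$. Thus $\E(Y-1)^2\ll\E\min\{1,(Y-1)^2\}$, and we integrate over $x$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

From now on let $-\Delta u_{n,t}=f_{n,t}-1$. By Lemma \ref{analytic},
\begin{equation}\label{energy}
\E\|\nabla u_{N,t}\|_2^2=2\int_t^\infty v_N(s)^2\dd s.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}] By (F1) and \eqref{Wp}, we have $W_2(\mu_N,\lambda)\ll\sqrt{\tau_N}+\|\nabla u_{N,\tau_N}\|_2$. The upper bound follows from \eqref{energy} and \eqref{Rtau}.

For $y\ge0$ we have $y\log y-y+1\ge\frac14\min\{1,(y-1)^2\}$. Lemma \ref{truncation} therefore gives $\E\,\mathrm{Ent}(f_{N,t})\gg v_N(t)^2$ for $t\ge\tau_N$. Since the entropy is nonincreasing, $\E\,\mathrm{Ent}(f_{N,t})\gg1$ for $t\le\tau_N$. By (F2),
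\[ \E\,W_2^2(\mu_N,\lambda)\ge2\int_0^\infty\E\,\mathrm{Ent}(f_{N,t})\dd t\gg R_N^2.\qedhere \]
\end{proof}

\subsection{A Khinchin inequality for local times}

Fix $N$, and write
\[ F_{n,t}(x)=\sum_{j=1}^n(h_t(x,S_j)-1),\qquad\sigma_n(t)=nv_n(t),\qquad\sigma(t)=\max_{n\le N}\sigma_n(t). \]
Thus $\sigma_n(t)$ is the norm of $F_{n,t}$ in $L^2(\Omega\times G)$.

\begin{lem}\label{khinchin} If $t\ge\tau_N$, then for every $x\in G$ and $1\le p<\infty$,
\[ \Big(\E\max_{n\le N}|F_{n,2t}(x)|^p\Big)^{1/p}\ll\sigma(t). \]
\end{lem}

The idea is to use $\sigma(t)$ as a time scale. Within $\sigma(t)$ steps the walk spreads over $G$ at resolution $\sqrt t$, which turns the worst point $x$ into a typical one. Discarding that many steps costs only $O(\sigma(t))$.

\begin{proof} Write $\sigma=\sigma(t)$, $F_n=F_{n,2t}$ and $a_n(x)=\E F_n(x)^2$. We first show that
\begin{equation}\label{bmo}
\sup_{x,z}|h_{2t}(x,z)-1|\ll\sigma\qquad\text{and}\qquad\max_{n\le N}\sup_xa_n(x)\ll\sigma^2.
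\end{equation}

Suppose $\sigma\le1$. We have $\|h_t(x,\cdot)-1\|_2=\sigma_1(t)\le\sigma$ for all $x$. The Cauchy--Schwarz inequality gives $|h_{2t}(x,z)-1|\le\sigma^2$ and $|F_n(x)|\le\|F_{n,t}\|_2$, so \eqref{bmo} holds.

Suppose $\sigma>1$, and put $\ell=\min\{N,\lceil\sigma\rceil\}\le2\sigma$. Then $v_\ell(t)\le1$. Indeed, if $\ell=N$ this is the hypothesis, and otherwise $v_\ell(t)\le\sigma/\ell$. By Lemma \ref{green}, $\Gamma_\ell(2t)\le\Gamma_\ell(t)\ll\ell$. The term $j=0$ of $\Gamma_\ell(2t)$ gives the first part of \eqref{bmo}. The same lemma gives $a_j(y)\ll\ell^2$ for all $j\le\ell$ and $y\in G$.

For $1\le j\le\ell$ write
\[ F_n=F_j+(F_{j+n}-F_j)-(F_{n+j}-F_n). \]
At the point $x$, the three terms have second moments $a_j(x)$, $\E\,a_n(S_j^{-1}x)$ and $\E\,a_j(S_n^{-1}x)$. Averaging over $j$, we obtain
\[ a_n(x)\ll\ell^2+\frac1\ell\sum_{j=1}^\ell\E\,a_n(S_j^{-1}x). \]
Since $F_n=P_tF_{n,t}$, Jensen's inequality gives $a_n(z)\le\int h_t(z,y)\,\E F_{n,t}(y)^2\dd\lambda(y)$. Moreover $h_t(S_j^{-1}x,y)=h_t(xy^{-1},S_j)$. Hence
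\[ \sum_{j=1}^\ell\E\,a_n(S_j^{-1}x)\le\Gamma_\ell(t)\sigma_n(t)^2\ll\ell\sigma^2, \]
which completes the proof of \eqref{bmo}.

The rest is the John--Nirenberg stopping argument. Choose $K\ll\sigma$ such that the two quantities in \eqref{bmo} are at most $K$ and $K^2$. Let $T$ be the first $n$ with $|F_n(x)|>6K$. On $\{T\le N\}$, Chebyshev's inequality shows that $|F_N(x)-F_T(x)|\le3K$ with conditional probability at least $8/9$. Thus
\[ \tfrac89\Pr(T\le N)\le\Pr(|F_N(x)|>3K)\le\tfrac19. \]
So $\Pr(T\le N)\le1/8$ for every $x$, and on this event $|F_T(x)|\le7K$. Restarting at $T$ and using induction, we get $\Pr(\max_{n\le N}|F_n(x)|>7kK)\le8^{-k}$ for all integers $k\ge1$.
\end{proof}

\begin{lem}\label{gradient} If $t\ge2\tau_N$ and $2\le p<\infty$, then $\big(\E\max_{n\le N}n^p\|\nabla u_{n,t}\|_p^p\big)^{1/p}\ll NR_N^*$.
\end{lem}

\begin{proof} By \eqref{LP},
\[ \max_{n\le N}n\|\nabla u_{n,t}\|_p\ll\Big\|\Big(\int_{\tau_N}^\infty\max_{n\le N}F_{n,2s}^2\dd s\Big)^{1/2}\Big\|_p. \]
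By Minkowski's inequality in $L^{p/2}(\Omega\times G)$ and Lemma \ref{khinchin}, it suffices to prove that $\int_{\tau_N}^\infty\sigma(s)^2\dd s\ll(NR_N^*)^2$. This is clear for $N=1$, so let $N\ge2$.

Let $I$ be the set of integers in $[N/2,N]$. The norm of $F_{n+k,s}-F_{n,s}$ in $L^2(\Omega\times G)$ is $\sigma_k(s)$. Therefore $\sigma_k\le\sigma_n+\sigma_{n+k}$ and $\sigma_{n+k}\le\sigma_n+\sigma_k$. For $1\le k\le|I|/2$, average the square of the first inequality over the at least $|I|/2$ values of $n$ with $n,n+k\in I$. Every positive integer up to $N$ is a sum of at most six such $k$, so the second inequality gives
\[ \sigma(s)^2\ll\frac1{|I|}\sum_{n\in I}\sigma_n(s)^2. \]
Let $s\ge\tau_N$ and $n\in I$. From $0\le nf_{n,s}\le Nf_{N,s}$ we get $v_n(s)^2\le4(1+v_N(s)^2)\le8$. Thus $\sigma_n(s)^2\le8n^2\min\{1,v_n(s)^2\}$, and $\int_{\tau_N}^\infty\sigma_n(s)^2\dd s\le4n^2R_n^2\le4(NR_N^*)^2$.
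\end{proof}

\subsection{Proof of Theorems \ref{allp} and \ref{sharp}}

\begin{proof}[Proof of Theorem \ref{allp}] Write $\tau=\tau_N$, and note that $\sqrt\tau\le R_N\le R_N^*$. For the upper bound we may assume $p\ge2$. By (F1) and \eqref{Wp},
\[ nW_p(\mu_n,\lambda)\ll N\sqrt\tau+n\|\nabla u_{n,2\tau}\|_p,\qquad n\le N. \]
Lemma \ref{gradient} shows that the middle expression in the theorem is $\ll NR_N^*$. It is clearly at least the first expression.

For the lower bound, (F3) and Lemma \ref{truncation} give
\[ \E\,W_1(\mu_N,\lambda)\ge\sqrt{2\tau}\;\E\|f_{N,\tau}-1\|_1\gg\sqrt\tau. \]
Put $\mathcal E=\E\|\nabla u_{N,2\tau}\|_2^2$. By \eqref{W1}, (F3) and Lemma \ref{gradient} with $p=4$, there is a constant $C=C(d)$ such that
\[ \mathcal E\le CK\,\E\,W_1(\mu_N,\lambda)+CK^{-2}(R_N^*)^4\qquad\text{for all }K>0. \]
Choosing $K^2=2C(R_N^*)^4/\mathcal E$ gives $\E\,W_1(\mu_N,\lambda)\gg\mathcal E^{3/2}/(R_N^*)^2$. By \eqref{energy} we have $R_N^2\le4\tau+\mathcal E$. One of the two lower bounds therefore yields $\E\,W_1(\mu_N,\lambda)\gg R_N^3/(R_N^*)^2$.

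Finally, choose $n\le N$ with $nR_n=NR_N^*$. Then $R_n^*=R_n$, and the bound just proved gives $n\,\E\,W_1(\mu_n,\lambda)\gg NR_N^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}] If $t<\tau_N$, then $v_N(t)>1$ and the claim follows from Theorem \ref{main}. Let $t\ge\tau_N$ and $u=u_{N,2t}$. By (F1) and \eqref{W2},
\[ \big|W_2(\mu_N,\lambda)-\|\nabla u\|_2\big|\ll\sqrt t+\|\nabla u\|_4\|f_{N,2t}-1\|_2^{1/2}. \]
By the Cauchy--Schwarz inequality and Lemma \ref{gradient}, the last term has $L^2(\Omega)$ norm $\ll R_N^*\sqrt{v_N(t)}$. By \eqref{energy}, $0\le R_N^2-\E\|\nabla u\|_2^2\le4t$. The triangle inequality in $L^2(\Omega)$ finishes the proof.
\end{proof}

\section{Symmetric and sectorial random walks}\label{sectorsection}

Let $Qg(x)=\E\,g(xX_1)$ be the Markov operator on $L^2(G)$, and let $L=1-(Q+Q^*)/2$. Put $g_t=h_t(e,\cdot)-1$ and
\[ w_N(t)=\langle g_t,(1+NL)^{-1}g_t\rangle,\qquad\widetilde R_N^2=2\int_0^\infty\min\{1,w_N(t)\}\dd t. \]
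We call $\nu$ \emph{$K$-sectorial}, where $K\ge1$, if $Q$ is normal and $|1-z|\le K\re(1-z)$ on its spectrum. Every symmetric $\nu$ is $1$-sectorial. The lattice walks satisfying \eqref{beta} are $K$-sectorial for some $K$.

\begin{thm}\label{sector} For every $\nu$ we have $R_N^*\le5\widetilde R_N$. If $\nu$ is $K$-sectorial, then for every $1\le p<\infty$,
\[ \E\,W_p(\mu_N,\lambda)\asymp R_N\asymp R_N^*\asymp\widetilde R_N \]
with implied constants depending only on $G$ (with its metric), $K$ and $p$.
\end{thm}

This gives an analogue of the stability theorem of Pittet and Saloff-Coste for return probabilities \cite{PS}.

\begin{cor}\label{stability} Let $\nu$ be symmetric and finitely supported. Let $\nu'$ be any step distribution whose atoms generate a group containing $\operatorname{supp}\nu$, and let $\mu_N'$ be the corresponding empirical measure. Then $\E\,W_p(\mu_N',\lambda)\ll\E\,W_1(\mu_N,\lambda)$ for every $1\le p<\infty$, uniformly in $N$. In particular, symmetric finitely supported walks that generate the same subgroup have the same rate.
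\end{cor}

\subsection{The mean square of an exponential sum}

For $|z|\le1$ put $s_j(z)=1+z+\cdots+z^{j-1}$ and $k_N(z)=N^{-2}\re\sum_{i,j=1}^Nz^{|i-j|}$. Then
\begin{equation}\label{kN}
N^2k_N(z)=|s_N(z)|^2+(1-|z|^2)\sum_{j=1}^{N-1}|s_j(z)|^2.
\end{equation}
Indeed, both sides equal $1$ at $N=1$, and both increase by $1+2\re(zs_N(z))$ when $N$ increases by one.

\begin{lem}\label{klemma} We have $k_N(z)\ge(1-|z|^2)/(4N)$. If $1-|z|\ge\kappa|1-z|$ with $0<\kappa\le1$, then $k_N(z)\gg\kappa^2/(1+N|1-z|)$ with an absolute implied constant.
\end{lem}

\begin{proof} From $s_{j+1}-zs_j=1$ we get $|s_j|^2+|s_{j+1}|^2\ge1/2$. Since $s_1=1$, it follows that $\sum_{j\le N}|s_j|^2\ge N/4$, and \eqref{kN} gives the first claim. Under the additional hypothesis, $|1-z^j|\ge1-|z|^j$ implies $|s_j(z)|\ge\kappa s_j(|z|)$. By \eqref{kN},
\[ k_N(z)\ge\kappa^2k_N(|z|)\ge\frac{\kappa^2}{2N}\sum_{0\le j\le N/2}|z|^j\gg\frac{\kappa^2}{1+N(1-|z|)}\ge\frac{\kappa^2}{1+N|1-z|}.\qedhere \]
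\end{proof}

\subsection{Proof of Theorem \ref{sector} and Corollary \ref{stability}}

\begin{proof}[Proof of Theorem \ref{sector}] The first claim follows from the resolvent decomposition of Kipnis and Varadhan \cite{KV}. Let $\psi+N(\psi-Q\psi)=g_t$. Then $\langle\psi,(1+NL)\psi\rangle=\langle\psi,g_t\rangle$, so the Cauchy--Schwarz inequality gives
\[ \|\psi\|_2^2+N\langle\psi,L\psi\rangle\le w_N(t). \]
Let $Y_j=US_j$, where $U$ is uniform on $G$ and independent of the walk. Then $nv_n(t)$ is the $L^2$ norm of
\[ \sum_{j=1}^ng_t(Y_j)=\sum_{j=1}^n\psi(Y_j)+N(\psi(Y_1)-\psi(Y_{n+1}))+N\sum_{j=1}^n(\psi(Y_{j+1})-Q\psi(Y_j)). \]
The last sum consists of martingale differences, each of variance at most $\E(\psi(Y_{j+1})-\psi(Y_j))^2=2\langle\psi,L\psi\rangle$. Hence $nv_n(t)\le5N\sqrt{w_N(t)}$ for $n\le N$, and $R_N^*\le5\widetilde R_N$.

Now let $\nu$ be $K$-sectorial. By Theorem \ref{allp}, it remains to show that $\widetilde R_N\ll R_N$. Let $\vartheta_t$ be the spectral measure of $Q$ at $g_t$. Its total mass is $b(t)=h_{2t}(e,e)-1$. Since $\langle Q^jg_t,g_t\rangle=\E\,h_{2t}(e,S_j)-1$, we have
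\[ v_N(t)^2=\int k_N\dd\vartheta_t,\qquad w_N(t)=\int\frac{\mathrm d\vartheta_t(z)}{1+N\re(1-z)}. \]
Let $B$ be the part of the spectrum where $|1-z|\le1/K$. On $B$,
\[ 1-|z|^2=2\re(1-z)-|1-z|^2\ge|1-z|/K, \]
so Lemma \ref{klemma} applies with $\kappa=1/(2K)$. On the rest of the spectrum $\re(1-z)\ge K^{-2}$. Therefore
\begin{equation}\label{wv}
w_N(t)\ll v_N(t)^2+b(t)/N.
\end{equation}

To absorb the last term, put $J=\int(\mathbf 1_B+1-|z|^2)\dd\vartheta_t$. Lemma \ref{klemma} gives $v_N(t)^2\gg J/N$. Let $\ell=\lceil4K^2\rceil+2$. Off $B$ we have $|s_\ell|\le2K$, so \eqref{kN} gives $\ell^2k_\ell\le4K^2+\ell^3(\mathbf 1_B+1-|z|^2)$ on the whole spectrum. Keeping only the diagonal terms in \eqref{Rdef}, we obtain
\[ \ell b(t)-\ell^2\le\ell^2v_\ell(t)^2\le4K^2b(t)+\ell^3J. \]
Define $t_0$ by $b(t_0)=\ell^2$. For $t\le t_0$ it follows that $J\ge b(t)/\ell^3$, and hence $v_N(t)^2\gg b(t)/N$. In particular $R_N^2\gg1/N$. The range $t>t_0$ contributes $\int_{t_0}^\infty b(t)N^{-1}\dd t\ll1/N$, as $b$ decays exponentially. Now \eqref{wv} gives $\widetilde R_N\ll R_N$.
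\end{proof}

\begin{proof}[Proof of Corollary \ref{stability}] We have $\langle g,Lg\rangle=\frac12\int\|g(\cdot\,y)-g\|_2^2\dd\nu(y)$, and similarly for the operator $L'$ of $\nu'$. Write each $y\in\operatorname{supp}\nu$ as a word in the atoms of $\nu'$ and their inverses. The triangle inequality gives $L\le CL'$ for some $C\ge1$. Thus $(1+NL')^{-1}\le C(1+NL)^{-1}$, and the claim follows from Theorems \ref{allp} and \ref{sector}.
\end{proof}

\section{Random walks on the torus}\label{torussection}

On $\T^d$ our results can be written in terms of the Fourier coefficients $\hat\nu(m)=\int e^{2\pi i\langle m,x\rangle}\dd\nu(x)$.

\begin{cor}\label{torus} For every $\nu$ on $\T^d$ and every $N\ge1$,
\begin{equation}\label{fourier}
\E\,W_2^2(\mu_N,\lambda)\asymp\inf_{M>0}\Big(\frac1{M^2}+\sum_{0<|m|\le M}\frac{a_m}{|m|^2}\Big),\qquad a_m=k_N(\hat\nu(m)),
\end{equation}
with implied constants depending only on $d$. If $\nu$ is $K$-sectorial and $1\le p<\infty$, then $(\E\,W_p(\mu_N,\lambda))^2$ is comparable to the same infimum with $a_m=(1+N\re(1-\hat\nu(m)))^{-1}$, with constants depending only on $d$, $K$ and $p$.
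\end{cor}

\begin{proof} For the two choices of $a_m$, the sum $\sum_{m\ne0}e^{-8\pi^2t|m|^2}a_m$ equals $v_N(t)^2$ and $w_N(t)$, respectively. As in \eqref{Rtau}, the quantities $4\pi^2R_N^2$ and $4\pi^2\widetilde R_N^2$ are therefore the respective infima of
\[ \frac1{M^2}+\sum_{m\ne0}e^{-|m|^2/M^2}\frac{a_m}{|m|^2}. \]
By Theorems \ref{main} and \ref{sector}, it suffices to bound the terms with $|m|>M$.

In both cases the $a_m\ge0$ are the Fourier coefficients of a symmetric probability measure $\eta$. In the first case $\eta$ is the averaged law of $S_i-S_j$. In the second it is a geometric mixture of convolution powers of the symmetrization of $\nu$. Let $\Phi\ge0$ be the product Fej\'er kernel of degree $\lfloor M/\sqrt d\rfloor$. For every $m_0\in\Z^d$,
\[ \sum_m\hat\Phi(m-m_0)a_m\le\int\Phi\dd\eta\le\sum_{|m|\le M}a_m. \]
Since $\hat\Phi\ge2^{-d}$ on a lattice cube of side $\asymp1+M$, tiling $\Z^d$ by such cubes gives
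\[ \sum_{|m|>M}e^{-|m|^2/M^2}\frac{a_m}{|m|^2}\ll\frac1{M^2}\sum_{|m|\le M}a_m\le\frac1{M^2}+\sum_{0<|m|\le M}\frac{a_m}{|m|^2}.\qedhere \]
\end{proof}

\subsection{Diophantine sums}

From now on $A$ is badly approximable, \eqref{beta} holds, and implied constants may depend on $A$, $p$ and the distribution of $\xi_1$. Put $\Theta(y)=y^D$ if $\beta\ne r$, and $\Theta(y)=y^d\log(2y)$ if $\beta=r$.

\begin{lem}\label{dioph} For $y\ge1$ we have $\sum_{0<|m|\le y}\|A^Tm\|^{-\beta}\asymp\Theta(y)$.
\end{lem}

\begin{proof} Let $n(y,\delta)$ be the number of $m\in\Z^d$ with $0<|m|\le y$ and $\|A^Tm\|\le\delta$. The points $A^Tm$ with $|m|\le y$, including the origin, are $cy^{-d/r}$-separated in $\T^r$. Hence $n(y,\delta)=0$ for $\delta<cy^{-d/r}$, and a packing argument gives
\begin{equation}\label{count}
n(y,\delta)\ll y^d\min\{1,\delta^r\}.
\end{equation}
Conversely, for $\delta\le1$ divide $\T^r$ into $O(\delta^{-r})$ cells of diameter at most $\delta$. Some cell contains $\gg y^d\delta^r$ of the points with $|m|\le y/2$. Taking differences gives $n(y,\delta)\gg y^d\delta^r$ for $Cy^{-d/r}\le\delta\le1$. The sum equals $\beta\int_0^\infty n(y,\delta)\delta^{-\beta-1}\dd\delta$, so the claim follows for large $y$. For bounded $y$ it is trivial.
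\end{proof}

\begin{lem}\label{planar} Under the assumptions of Theorem \ref{lattice}(ii), let
\[ H=\frac{1-|\varphi|^2}{|1-\varphi|^2}=2\re\frac1{1-\varphi}-1,\qquad U(y)=\sum_{0<|m|\le y}H(A^Tm). \]
As $y\to\infty$, we have $U(y)\sim(2\gamma-1)\pi y^2$ if $r\ge3$, and $U(y)\sim2y^2(\log y)/\sqrt{\det\Sigma}$ if $r=2$.
\end{lem}

\begin{proof} The function $H$ is continuous on $\T^r\setminus\{0\}$, and $0\le H(x)\ll\|x\|^{-2}$.

Let $r\ge3$. There is no nonzero $k\in\Z^r$ with $Ak\in\Z^2$. Otherwise all points $A^Tm$ would lie in a closed subgroup of dimension $r-1$, which cannot contain $\gg y^2$ points that are $cy^{-2/r}$-separated when $y$ is large. By Weyl's criterion the points $A^Tm$, $|m|\le y$, equidistribute in $\T^r$. By \eqref{count}, those with $\|A^Tm\|\le\delta$ contribute $O(y^2\delta^{r-2})$ to $U(y)$. Thus $U(y)\sim\pi y^2\int_{\T^r}H$. For $0<s<1$,
\[ \int_{\T^r}\frac{\mathrm dx}{1-s\varphi(x)}=1+\sum_{n\ge1}s^n\Pr(\xi_1+\cdots+\xi_n=0). \]
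Since $|1-\varphi|\le2|1-s\varphi|$, dominated convergence as $s\to1$ gives $\int H=2\gamma-1$.

Let $r=2$, and put $|x|_\Sigma=\langle x,\Sigma x\rangle^{1/2}$. As $x\to0$ we have $1-\varphi(x)\sim2\pi^2|x|_\Sigma^2$, and so $H(x)\sim\pi^{-2}|x|_\Sigma^{-2}$. For $1/y\le\delta\le1$ put $a=\sqrt{y/\delta}\ge1$. As in Dani's correspondence \cite{DA}, consider the unimodular lattice
\[ \{(m/a,\,a(A^Tm-l)):m,l\in\Z^2\}\subset\mathbb R^4. \]
Its nonzero vectors have length $\gg1$, because $|m|\,\|A^Tm\|\gg1$ for $m\ne0$. By Minkowski's second theorem it has a fundamental domain of diameter $O(1)$. Counting its points in the dilate by $\sqrt{y\delta}$ of $\{|x|\le1\}\times\{|x|_\Sigma\le1\}$ gives
\[ \#\{(m,l):|m|\le y,\ |A^Tm-l|_\Sigma\le\delta\}=\frac{\pi^2y^2\delta^2}{\sqrt{\det\Sigma}}+O((y\delta)^{3/2}). \]
Fix a small $\delta_0>0$. The $O(1)$ pairs with $m\ne0$ and $|A^Tm-l|_\Sigma\le1/y$ all satisfy $|A^Tm-l|_\Sigma\gg1/y$. Summation by parts over $1/y\le\delta\le\delta_0$ now gives
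\[ \sum_{\substack{0<|m|\le y,\ l\in\Z^2\\|A^Tm-l|_\Sigma\le\delta_0}}\frac1{\pi^2|A^Tm-l|_\Sigma^2}=\frac{2y^2\log y}{\sqrt{\det\Sigma}}+O_{\delta_0}(y^2). \]
The remaining $m$ contribute $O_{\delta_0}(y^2)$ to $U(y)$. Let $y\to\infty$ and then $\delta_0\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{lattice}}

\begin{proof}[Proof of Theorem \ref{lattice}] Define $M_N\ge1$ by $\Theta(M_N)=N$.

(i) We use the second part of Corollary \ref{torus}. For $0<|m|\le M_N$, Lemma \ref{dioph} gives $\|A^Tm\|^{-\beta}\ll N$. Hence $a_m\asymp N^{-1}\|A^Tm\|^{-\beta}$ in this range, and $\sum_{0<|m|\le M_N}a_m\asymp1$.

Let $Z(M)$ be the sum in \eqref{fourier}. It is nondecreasing, $Z(M_N)\gg M_N^{-2}$, and $Z(M_N)-Z(M)\ll M^{-2}$ for $M\le M_N$. Therefore the infimum is comparable to $Z(M_N)$. Summation by parts gives
\[ (\E\,W_p(\mu_N,\lambda))^2\asymp Z(M_N)\asymp\frac1{M_N^2}+\frac1N\int_1^{M_N}\frac{\Theta(y)}{y^3}\dd y. \]
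Here $M_N=N^{1/D}$ if $\beta\ne r$, and $M_N\asymp(N/\log N)^{1/d}$ if $\beta=r$. This gives the table.

(ii) By (i) and Theorem \ref{sector}, $(R_N^*)^2\asymp R_N^2\asymp M_N^{-2}\log N$. Put $M=M_N(\log N)^{-1/4}$ and $t=1/(8\pi^2M^2)$. Then $t=o(R_N^2)$. Summing geometric series shows that
\[ Nk_N(z)\ll\frac1{|1-z|},\qquad Nk_N(z)=\frac{1-|z|^2}{|1-z|^2}+O\Big(\frac1{N|1-z|^2}\Big). \]
The first bound and Lemma \ref{dioph} give $v_N(t)^2\ll\Theta(M)/N\to0$. By Theorem \ref{sharp},
\[ \E\,W_2^2(\mu_N,\lambda)\sim R_N^2\sim2\int_t^\infty v_N(s)^2\dd s=\sum_{m\ne0}e^{-|m|^2/M^2}\frac{k_N(\varphi(A^Tm))}{4\pi^2|m|^2}. \]
Since $|m|\,\|A^Tm\|\gg1$, replacing $k_N(\varphi(A^Tm))$ by $H(A^Tm)/N$ changes the sum by
\[ \ll\frac1{N^2}\sum_{m\ne0}e^{-|m|^2/M^2}\|A^Tm\|^{-2}\ll\frac{\Theta(M)}{N^2}\ll\frac1N. \]
Replacing the Gaussian weight by the indicator of $|m|\le M$ then changes it by $O(\Theta(M)/(NM^2))$, again by Lemma \ref{dioph}. Both errors are $o(R_N^2)$, and so is $U(M)/(NM^2)$. Summation by parts yields
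\[ \E\,W_2^2(\mu_N,\lambda)\sim\frac1{2\pi^2N}\int_1^M\frac{U(y)}{y^3}\dd y. \]
Both formulas now follow from Lemma \ref{planar} and $\log M\sim\frac12\log N$.
\end{proof}

\end{document}
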